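\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\def\F{{\mathbb{F}}}
\def\C{{\mathbb{C}}}
\def\Q{{\mathbb{Q}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Proof of the Rank Bound for Design Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a $(q,k,t)$-design matrix no row has more than $q$ non-zero entries, no column has fewer than $k$, and no two columns are both non-zero in more than $t$ rows. Barak, Dvir, Wigderson and Yehudayoff proved that a complex matrix of this kind with $n$ columns has rank at least
\[ n-\left(\frac{qtn}{2k}\right)^2 . \]
We give a self-contained proof in about half a page. It replaces the matrix by an extremal one with the same support and applies Bessel's inequality. It uses no matrix scaling theorem, repeats no rows and has no error parameter. With a few more lines the same extremal matrix gives the stronger bound $n-(tn/k)^2$, in which $q$ does not appear.
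\end{abstract}

\section{Introduction}\label{sec-intro}

This paper concerns a condition on the positions of the non-zero entries of a complex matrix that forces its rank to be high, whatever the values of those entries. The condition was found by Barak, Dvir, Wigderson and Yehudayoff \cite{BDWY}. They used it to prove a quantitative Sylvester-Gallai theorem and to bound the dimension of $2$-query locally correctable codes over $\C$.

Their rank bound is easy when all non-zero entries have absolute value one. The difficulty is that the entries may have very different sizes, and it has been handled by a reduction to the theory of approximate matrix scaling. We show that a single extremal choice can replace both the reduction and the theory.

\subsection{Our Results}

Our main contribution is a new proof of the main theorem of \cite{BDWY}. Design matrices are defined formally in Definition~\ref{def-design}, and $k$ is positive throughout.

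\begin{ithm}[Rank bound for design matrices \cite{BDWY}]\label{ithm-main}
Every complex $m\times n$ $(q,k,t)$-design matrix $A$ satisfies
\[ \rank(A)\ge n-\left(\frac{qtn}{2k}\right)^2 . \]
\end{ithm}

The entire proof is in Section~\ref{sec-rank}. Beyond basic linear algebra, it uses only that a continuous function on a compact set has a maximum and that a derivative vanishes at an interior maximum.

It was asked in \cite{BDWY} whether the dependence on $q$ can be removed. Dvir, Saraf and Wigderson \cite[Corollary 1.6]{DSW} showed that it can, with the bound $n-6(tn/k)^3$ for $k\le tn$. As a by-product of our proof, one may simply replace $q$ by $2$ in Theorem~\ref{ithm-main}. We have not found this bound in the literature.

\begin{ithm}[Rank bound without row sparsity]\label{ithm-noq}
Every complex $m\times n$ $(q,k,t)$-design matrix $A$ satisfies
\[ \rank(A)\ge \frac{n}{1+t^2(n-1)/k^2}\ge n-\left(\frac{tn}{k}\right)^2 . \]
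\end{ithm}

The first inequality is an equality for an infinite family of matrices.

\subsection{Related Work}\label{sec-related}

The proof in \cite{BDWY}, of which there is an exposition in \cite{Dvi12}, rests on a scaling theorem of Rothblum and Schneider \cite{RS89}. The paper \cite{DSW} keeps the scaling step and improves the estimates that follow it. Dvir, Garg, Oliveira and Solymosi \cite{DGOS} treat matrices with block entries. They also repeat rows, and they prove the approximate scaling they need by analyzing Sinkhorn's iteration. For scalar entries their bound is $n/(1+t(q-1)/k)$. Dadush, Eisenbrand, Pinchasi, Rothvoss and Singer \cite{DEPRS} obtain this bound by refining the argument of \cite{DSW}, again with an error parameter. For the geometric applications, Kroeker and Lund \cite{KL26} normalize the points in place of the matrix, by contracting a flat and applying an approximate form of Barthe's theorem.

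Scaling first and then examining the Gram matrix is the plan of \cite{BDWY}, and we follow it. The conclusion of our Lemma~\ref{lem-balance} is a special case of a classical fact: a non-negative matrix can be scaled to have the row and column sums of any other non-negative matrix with the same support \cite{Bru68,Men68}. Proving such facts by optimization is also classical; see Sinkhorn \cite{Sin74}. Our last step is a form of the well-known principle that a matrix with small off-diagonal entries has high rank \cite{Alo09}. None of these results is assumed below. What we add is the observation that this special case is all that design matrices require, together with a proof of it in a few lines.

\subsection{Organization}

Section~\ref{sec-tech} explains where the simplification comes from, and Section~\ref{sec-rank} proves Theorem~\ref{ithm-main}. The remaining sections are not needed for that proof. Section~\ref{sec-sharp} proves Theorem~\ref{ithm-noq} and recovers the bound of \cite{DGOS,DEPRS}. Section~\ref{sec-fields} treats other fields, and Section~\ref{sec-open} poses two questions.

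\section{Our Techniques}\label{sec-tech}

The proof in \cite{BDWY} aims to give all rows the same norm and all columns the same norm. The support of a design matrix need not allow this. The proof therefore builds an auxiliary $nk\times n$ matrix out of repeated rows, checks that it has no large zero sub-matrix, and invokes \cite{RS89} to scale it up to an error $\epsilon$. It then transfers the scaling to the original matrix and lets $\epsilon$ tend to zero. Two choices remove all of these steps.

\paragraph{Taking the target norms from the support.}
We ask that each row and column have the norm it would have if all its non-zero entries were $1$. The support cannot obstruct this, and the target can be met exactly for \emph{every} matrix. In a design matrix the rows then have squared norm at most $q$ and the columns have squared norm at least $k$. The rank estimate needs nothing more.

\paragraph{Optimizing over matrices of bounded rank.}
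We do not search for scaling coefficients, whose convergence would have to be controlled. Only the support and the rank matter, so we search among all matrices that vanish wherever $A$ does and have rank at most $\rank(A)$. This set is closed. We maximize the product of $|b_{ij}|^2e^{-|b_{ij}|^2}$ over the support of $A$. This product is small as soon as one of these entries is near zero or infinity, so the maximum is attained, and no entry is lost. Stretching one row or column cannot improve the maximizer, and this says precisely that its norm is the target norm.

\section{Rank of Design Matrices}\label{sec-rank}

The \emph{support} of a matrix is the set of positions of its non-zero entries. We write $r_i$ for the number of non-zero entries in row $i$, and $c_j$ for the number in column $j$. We write $t_{j\ell}$ for the number of rows in which columns $j$ and $\ell$ are both non-zero.

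\begin{define}[Design matrix \cite{BDWY}]\label{def-design}
A matrix is a \emph{$(q,k,t)$-design matrix} if $r_i\le q$ for all $i$, $c_j\ge k$ for all $j$, and $t_{j\ell}\le t$ for all $j\ne\ell$.
\end{define}

\begin{thm}[Restatement of Theorem~\ref{ithm-main}]\label{thm-main}
If $A$ is a complex $m\times n$ $(q,k,t)$-design matrix, then $\rank(A)\ge n-(qtn/2k)^2$.
\end{thm}

\subsection{Preliminaries for the Proof of Theorem~\ref{thm-main}}

\begin{lem}[Balancing]\label{lem-balance}
For every complex matrix $A$ there is a matrix $B$ of the same size and support, with $\rank(B)\le\rank(A)$, in which the squared $\ell_2$-norm of each row and each column equals its number of non-zero entries.
\end{lem}

\begin{proof}
Let $S$ be the support of $A$. Let $X$ be the set of matrices $B=(b_{ij})$ that vanish outside $S$ and have rank at most $\rank(A)$. It is closed, being defined by the vanishing of entries and minors. Put
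\[ f(B)=\prod_{(i,j)\in S}|b_{ij}|^2\,e^{-|b_{ij}|^2}. \]
Each factor lies in $[0,1]$ and tends to $0$ as $|b_{ij}|\to\infty$, while $f(A)>0$. So $\{B\in X: f(B)\ge f(A)\}$ is compact, and $f$ attains its maximum over $X$ at some $B$. Since $f(B)>0$, the support of $B$ is all of $S$.

Take a row or column of $B$ with $r$ non-zero entries and squared norm $s$. Multiplying it by $\sqrt{\lambda}$, for $\lambda>0$, keeps the matrix in $X$ and multiplies $f$ by $\lambda^re^{-(\lambda-1)s}$. This factor is largest at $\lambda=1$, so its derivative there, $r-s$, is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

Take $B$ from Lemma~\ref{lem-balance} and write $B^*B=D+E$, where $D$ is diagonal and $E=(e_{j\ell})$ has zero diagonal. The diagonal entries of $D$ are the squared column norms $c_j\ge k$. For $j\ne \ell$ we have $2|b_{ij}b_{i\ell}|\le|b_{ij}|^2+|b_{i\ell}|^2\le r_i\le q$. The sum $e_{j\ell}=\sum_i\overline{b_{ij}}\,b_{i\ell}$ has at most $t$ non-zero terms, so $|e_{j\ell}|\le qt/2$.

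Let $x_1,\ldots,x_d$ be an orthonormal basis of the kernel of $B$. Then $Ex_h=-Dx_h$, and so $\|Ex_h\|\ge k$ for each $h$. Bessel's inequality, applied to each row of $E$, gives
\[ dk^2\le\sum_{h=1}^d\|Ex_h\|^2\le\sum_{j,\ell}|e_{j\ell}|^2\le n^2\left(\frac{qt}{2}\right)^2 . \]
Hence $\rank(A)\ge\rank(B)=n-d\ge n-(qtn/2k)^2$. \qed

\begin{remark}
As noted in \cite{BDWY}, the theorem remains true if the condition on intersections is weakened to $\sum_{j\ne\ell}t_{j\ell}^2\le n^2t^2$. The proof above covers this version too, since it shows that $|e_{j\ell}|\le qt_{j\ell}/2$. It also does not need the assumption $m\ge n$.
\end{remark}

\section{Sharper Rank Bounds}\label{sec-sharp}

We now estimate the Gram matrix of the same $B$ with more care, using the two Cauchy-Schwarz steps of \cite{DSW}. The first part of the next theorem gives Theorem~\ref{ithm-noq}, because $1/(1+x)\ge 1-x$ for $x\ge0$. The second part is the known bound of \cite[Theorem 1.4]{DGOS} and \cite[Theorem 1.12]{DEPRS}.

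\begin{thm}\label{thm-sharp}
If $A$ is a complex $m\times n$ $(q,k,t)$-design matrix, then
\[ \rank(A)\ge\frac{n}{1+t^2(n-1)/k^2}
\qquad\text{and}\qquad
\rank(A)\ge\frac{n}{1+t(q-1)/k}. \]
\end{thm}

\subsection{Proof of Theorem~\ref{thm-sharp}}

Delete any zero rows and take $B$ from Lemma~\ref{lem-balance}. Divide column $j$ of $B$ by $\sqrt{c_j}$ to obtain a matrix $U=(u_{ij})$ with unit columns. The squared row norms $y_i$ of $U$ satisfy
\[ y_i\le r_i/k \qquad\text{and}\qquad \sum_i y_i=n . \]
Let $G=U^*U=(g_{j\ell})$ and $\sigma=\sum_{j\ne\ell}|g_{j\ell}|^2$. Cauchy-Schwarz for the non-zero eigenvalues of $G$ gives
\begin{equation}\label{eq-trace}
n^2=(\tr G)^2\le\rank(G)\cdot\tr(G^2)\le\rank(A)\cdot(n+\sigma).
\end{equation}
Each off-diagonal entry of $G$ is a sum of at most $t$ non-zero terms, and row $i$ of $U$ has $r_i$ non-zero entries. Using Cauchy-Schwarz for each of these facts, and then $y_i\le r_i/k$, we get
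\begin{align*}
\sigma&\le t\sum_i\sum_{j\ne\ell}|u_{ij}|^2|u_{i\ell}|^2
= t\sum_i\Big(y_i^2-\sum_j|u_{ij}|^4\Big)\\
&\le t\sum_i\Big(1-\frac1{r_i}\Big)y_i^2
\le\frac tk\sum_i(r_i-1)\,y_i .
\end{align*}
Now use $y_i\le r_i/k$ once more, and count in two ways the ordered pairs of non-zero entries that share a row:
\[ \sigma\le\frac{t}{k^2}\sum_i r_i(r_i-1)=\frac{t}{k^2}\sum_{j\ne\ell}t_{j\ell}\le\frac{t^2n(n-1)}{k^2}. \]
If we use $r_i\le q$ and $\sum_iy_i=n$ instead, we get $\sigma\le t(q-1)n/k$. Substituting each estimate in \eqref{eq-trace} proves the theorem. \qed

\subsection{A Tight Example}

The matrices below are incidence matrices of affine planes with the ones replaced by roots of unity. Such examples are known from the theory of equiangular tight frames \cite{FJMPW}, and we include the verification for completeness.

\begin{prop}
For every prime $p$ there is a complex $(p,p+1,1)$-design matrix with $n=p^2$ columns and rank $p(p+1)/2$. It attains both bounds of Theorem~\ref{thm-sharp}.
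\end{prop}

\begin{proof}
Let $\zeta=e^{2\pi\sqrt{-1}/p}$, and put $[x,y]=x_1y_2-x_2y_1$ for $x,y\in\F_p^2$. Index the columns by the points of $\F_p^2$ and the rows by its affine lines, and fix a point $z_L$ on each line $L$. Let the $(L,x)$ entry of $A$ be $\zeta^{[z_L,x]}$ if $x\in L$, and zero otherwise. This is a $(p,p+1,1)$-design matrix.

If $L$ is the line through two points $x\ne y$, then $z_L-x$ is a multiple of $y-x$, so $[z_L,y-x]=[x,y]$. Therefore $A^*A=pI+F$, where $F_{xy}=\zeta^{[x,y]}$. The matrix $F$ is Hermitian, with $F^2=p^2I$ and $\tr F=p^2$. Its eigenvalues are thus $\pm p$, and $p$ has multiplicity $p(p+1)/2$. This multiplicity is the rank of $A$. Both bounds of Theorem~\ref{thm-sharp} equal $p^2/\big(1+\frac{p-1}{p+1}\big)=p(p+1)/2$.
\end{proof}

Here $n-\rank(A)=(\tfrac12+o(1))(tn/k)^2$ as $p$ grows. So the term $(tn/k)^2$ in Theorem~\ref{ithm-noq} cannot be replaced by a constant times a lower power of $tn/k$.

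\section{Extensions to Other Fields}\label{sec-fields}

The bound of \cite{BDWY} is also stated for characteristic zero and for large positive characteristic. This follows from the complex case by a standard argument.

\begin{thm}
For all $m,n$ there is a number $P(m,n)$ such that Theorems~\ref{thm-main} and~\ref{thm-sharp} hold for $m\times n$ matrices over every field whose characteristic is zero or exceeds $P(m,n)$.
\end{thm}

\begin{proof}
For $S\subseteq[m]\times[n]$, let $\rho(S)$ be the least rank of a complex matrix with support $S$. Consider the statement that, for every $S$, all matrices with support $S$ have rank at least $\rho(S)$. It holds over any field of characteristic zero, since the entries of a matrix generate a finitely generated extension of $\Q$, and such a field embeds in $\C$. For fixed $m,n$ the statement is a first-order sentence in the language of fields. By the compactness theorem of first-order logic, it follows from the field axioms and finitely many of the axioms $p\ne0$, with $p$ prime. Let $P(m,n)$ be an upper bound for these primes.
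\end{proof}

An effective threshold is derived in \cite{BDWY} from the Nullstellensatz. That derivation does not depend on how the complex case is proved.

\section{Discussion and Open Problems}\label{sec-open}

Lemma~\ref{lem-balance} relies on the fact that the support of a scalar matrix singles out target norms that can always be reached. For the block matrices of \cite{DGOS}, the hypothesis on a column involves the kernels of its blocks as well as their positions. We do not know whether their theorem has an equally short proof.

Our argument, like the earlier ones, uses the absolute value on $\C$ and reaches positive characteristic only indirectly. Does Theorem~\ref{ithm-main} hold as soon as the characteristic exceeds some fixed polynomial in $m$ and $n$?

\end{document}
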